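\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0 cm}
\setlength{\parskip}{4pt}

{\centering\bfseries\LARGE Disjoint Circuits in Circuit Double Covers\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $D$ be a union of disjoint circuits in a cubic graph $G$. We prove that $D$ is contained in a circuit double cover of $G$ whenever no block of the contracted graph $G/D$ has a number of nowhere-zero $4$-flows divisible by four. The number of circuits is arbitrary, and $G$ may be a snark. The theorem extends Sabidussi's compatibility conjecture, recently proved by Ulyanov, from one closed trail to many. It is best possible when $G/D$ is a tree with multiple edges and loops.
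\end{abstract}

\section{Introduction and main result}

Graphs may have loops and multiple edges. A \emph{circuit} is a connected $2$-regular graph. A \emph{circuit double cover} (CDC) of $G$ is a family of circuits which covers each edge twice. It \emph{contains} a $2$-regular subgraph $D$ if all circuits of $D$ belong to the family. We write $G/D$ for the graph in which each circuit of $D$ is contracted to a vertex. Loops and bridges count as blocks. Finally, $\Phi(H)$ is the number of nowhere-zero $\mathbb Z_2^2$-flows of a graph $H$.

Every bridgeless graph is now known to have a CDC, see \cite{Oum}. Much less is known about the circuits which can be prescribed. Any $D$ can be prescribed if $G$ is $3$-edge colorable \cite{Z1} or has no Petersen minor \cite{AGZ}. So can $D$ if $G-E(D)$ is connected and $G/D$ has a nowhere-zero $4$-flow \cite{HZZ}, or if $D$ is a single dominating circuit \cite{U}. On the other hand, a $2$-factor of the Petersen graph lies in no CDC. It was hoped that connectivity would exclude all further examples.

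\begin{conjecture}\label{cj}\cite{BJ,Z1}
Apart from the Petersen graph, every cyclically $5$-edge connected cubic graph has, for each of its $2$-regular subgraphs $D$, a CDC containing $D$.
\end{conjecture}

This is false. Counterexamples were found by computer in \cite{Br}, and H\"agglund and Hoffmann-Ostenhof \cite{HH} constructed one of order $10+24n$ for each $n\ge1$. Their graphs are \emph{permutation snarks}, that is, snarks with a $2$-factor formed by two chordless circuits. They also refute a conjecture of Fleischner, Genest and Jackson \cite{F} on compatible decompositions.

Our main theorem replaces the connectivity hypothesis by a parity condition on $G/D$. It follows from Theorem \ref{blocks} and Lemma \ref{count}.

\begin{theorem}\label{main}
Let $D$ be a $2$-regular subgraph of a cubic graph $G$. Suppose that every block $B$ of $G/D$ satisfies one of the following.

$(1)$ All degrees in $B$ are even.\\
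$(2)$ An odd number of circuits of $B$ pass through all vertices of odd degree in $B$.

Then $D$ is contained in a CDC of $G$. The hypothesis is equivalent to $\Phi(B)\not\equiv0 \pmod 4$ for every block $B$.
\end{theorem}

The order in which the edges leave the circuits of $D$ plays no role. For instance, a $2$-factor with four circuits lies in a CDC whenever every two of them are joined by an odd number of edges. The theorem has the following consequences.

\begin{corollary}\label{tree}
Let $H$ be a graph which becomes a tree when loops are deleted and parallel edges are merged. The following are equivalent.

$(1)$ Whenever $G$ is cubic and $G/D\cong H$, some CDC of $G$ contains $D$.\\
$(2)$ No two distinct vertices of $H$ are joined by $1 \pmod 4$ edges.
\end{corollary}

\begin{corollary}\label{perm}
Let $G$ consist of two circuits $u_1\dots u_m$ and $v_1\dots v_m$ and the edges $u_iv_{\pi(i)}$, where $\pi$ is a permutation. If no CDC contains both circuits, then $m\equiv1\pmod 4$ and $\operatorname{sgn}\pi=(-1)^{(m-1)/4}$.
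\end{corollary}

A version for transition systems is given in Corollary \ref{euler}. Its case of one closed trail is Sabidussi's conjecture.

The condition in Theorem \ref{main} is not necessary in general. We also do not decide whether there is a permutation snark of order $6 \pmod 8$ or of girth at least $6$, see \cite{Br,GRV}. Corollary \ref{perm} shows only that a permutation snark of order $6\pmod 8$ cannot have the property by which the graphs in \cite{HH} are shown to be snarks.

The proof uses the Penrose polynomial \cite{Pe}. Its connection with colorings (Lemma \ref{zero}) is known \cite{Ai,EM,KSW}, and so is the fact that for plane graphs its value at $-2$ counts $4$-flows \cite{Ai}. The expansion in Lemma \ref{subsets} is an evaluation of the ribbon graph polynomial studied in \cite{MM}. What is new here is the $2$-adic comparison of this value with the unsigned number of flows, and its use for prescribing circuits. To pass from one block to several we use Ulyanov's counting lemma \cite{U}.

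\section{Definitions and proofs}

We may assume that $D$ is a $2$-factor. Indeed, replace each vertex outside $D$ by a triangle and add the triangle to $D$. This does not change $G/D$. Given a CDC containing the new $2$-factor, discard the triangles from it and contract them. Every other member passes through a triangle at most once, so we obtain a CDC of the original graph which contains the original $D$.

Thus let $D$ be a $2$-factor with $c$ circuits, and put $H:=G/D$. The edges in $M:=E(G)-E(D)=E(H)$ are called \emph{spokes}; chords are included. Orient each circuit of $D$. For a vertex $u$, let $u^-$ and $u^+$ be the half-edges of $D$ which enter and leave $u$.

\begin{definition}
A coloring $\gamma$ of $E(D)$ is good if every spoke $uv$ satisfies
\[
\gamma(u^-)\ne\gamma(u^+)\qquad\text{and}\qquad
\{\gamma(u^-),\gamma(u^+)\}=\{\gamma(v^-),\gamma(v^+)\}.
\]
\end{definition}

\begin{lemma}\label{good}
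$D$ is contained in a CDC if and only if it has a good coloring.
\end{lemma}

Proof. In a good coloring, the edges of one color and the spokes adjacent to them form a $2$-regular subgraph. These subgraphs cover $E(D)$ once and $M$ twice. Their circuits and the circuits of $D$ form a CDC.

Conversely, take a CDC containing $D$, and remove one copy of each circuit of $D$. Color each edge of $D$ by the remaining member which contains it. Both members through a spoke $uv$ continue along $D$ at $u$ and at $v$. Hence they are the two colors at $u$, and also the two colors at $v$. \hfill$\Box$

\begin{definition}
For a spoke $uv$ consider the three pairings
\[
0:\ u^-u^+\,|\,v^-v^+,\qquad 1:\ u^-v^+\,|\,v^-u^+,\qquad 2:\ u^-v^-\,|\,u^+v^+ .
\]
A state $s:M\to\{0,1,2\}$ chooses a pairing for each spoke. It joins the edges of $D$ into closed curves, whose number is denoted by $k(s)$. The Penrose polynomial is
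\[
P(\lambda):=\sum_{s:M\to\{1,2\}}(-1)^{|s^{-1}(2)|}\lambda^{k(s)} .
\]
\end{definition}

\begin{lemma}\label{zero}
If no CDC contains $D$, then $P$ is the zero polynomial.
\end{lemma}

Proof. Let $\lambda$ be a positive integer. Then $\lambda^{k(s)}$ counts the maps $\gamma:E(D)\to\{1,\dots,\lambda\}$ which are constant on the curves of $s$. Put $\delta_i(e,\gamma)=1$ if both pairs of the pairing $i$ at $e$ are monochromatic, and $\delta_i(e,\gamma)=0$ otherwise. Changing the order of summation gives
\[
P(\lambda)=\sum_\gamma\prod_{e\in M}\bigl(\delta_1(e,\gamma)-\delta_2(e,\gamma)\bigr).
\]
If the factor of $e=uv$ is nonzero, then $u$ and $v$ see the same set of colors. This set has two elements, since otherwise $\delta_1=\delta_2=1$. So only good colorings contribute. By Lemma \ref{good} there are none. Thus $P$ vanishes at all positive integers. \hfill$\Box$

It therefore suffices to prove $P(-2)\ne0$. We describe this number by means of a surface.

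\begin{definition}
Take an oriented disc bounded by each circuit of $D$. For $A\subseteq M$, attach a band for each spoke of $A$, respecting the orientations. The resulting orientable surface with boundary is denoted by $\Sigma_A$, and $g(A)$ is the sum of the genera of its components. Let $Z(A)$ be the $\mathbb Z_2$-space of even subgraphs of $H$ with all edges in $A$, and let $\nu(A):=\dim Z(A)$. We identify subgraphs with their edge sets.
\end{definition}

The surface $\Sigma_A$ deformation retracts to the graph $(V(H),A)$, so $Z(A)=H_1(\Sigma_A;\mathbb Z_2)$. For $y,z\in Z(M)$, let $y\cdot z\in\mathbb Z_2$ be their intersection number in $\Sigma_M$. We use three standard facts.

(a) The form is bilinear and symmetric, and $z\cdot z=0$ for all $z$.\\
(b) Vertex-disjoint even subgraphs have intersection number $0$.\\
(c) The restriction to $Z(A)$ is the intersection form of $\Sigma_A$, and has rank $2g(A)$.

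\begin{lemma}\label{subsets}
$\displaystyle P(-2)=(-2)^c\sum_{A\subseteq M}(-1)^{|A|}\,4^{\nu(A)-g(A)}$.
\end{lemma}

Proof. Let $s_0,s_1,s_2$ be three states which differ only at a spoke $e$, with $s_i(e)=i$. Away from $e$, the curves link the four half-edges at $e$ in two pairs. One of the three pairings closes these two arcs into two curves, and the other two close them into one. Hence $\sum_i(-2)^{k(s_i)}=0$, and so
\[
(-2)^{k(s_1)}-(-2)^{k(s_2)}=(-2)^{k(s_0)}+2\,(-2)^{k(s_1)} .
\]
Apply this identity to one spoke after the other. We obtain
\[
P(-2)=\sum_{A\subseteq M}2^{|A|}(-2)^{b(A)},
\]
where $b(A)$ counts the curves of the state which is $1$ on $A$ and $0$ elsewhere. These curves are the boundary components of $\Sigma_A$. If $\Sigma_A$ has $\kappa$ components, then $c-|A|+b(A)=2\kappa-2g(A)$ by Euler's formula, and $\nu(A)=|A|-c+\kappa$. Thus
\[
|A|+b(A)=c+2\bigl(\nu(A)-g(A)\bigr),
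\]
and the lemma follows. \hfill$\Box$

\begin{definition}
A covering pair of a graph is an ordered pair $(y,z)$ of even subgraphs which together contain all edges. Put
\[
Q:=\sum_{(y,z)}(-1)^{y\cdot z},
\]
where the sum runs over the covering pairs of $H$.
\end{definition}

Covering pairs correspond to nowhere-zero $\mathbb Z_2^2$-flows: $y$ and $z$ are the supports of the two coordinates. So $Q$ is a sum of $\Phi(H)$ signs. The signs depend on $G$, but their number depends only on $H$.

\begin{proposition}\label{Q}
$P(-2)=(-1)^{|M|}(-2)^c\,Q$. In particular, if $Q\ne0$, then $D$ is contained in a CDC.
\end{proposition}

Proof. Fix $A\subseteq M$ and $z\in Z(A)$. The sum of $(-1)^{y\cdot z}$ over $y\in Z(A)$ is $2^{\nu(A)}$ if $z$ is orthogonal to $Z(A)$, and $0$ otherwise. By (c), the first case occurs for $2^{\nu(A)-2g(A)}$ elements $z$. Therefore
\[
\sum_{y,z\in Z(A)}(-1)^{y\cdot z}=4^{\nu(A)-g(A)} .
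\]
Substitute this into Lemma \ref{subsets}. A pair $(y,z)$ then receives the coefficient
\[
\sum_{A:\ y\cup z\subseteq A\subseteq M}(-1)^{|A|},
\]
which is $(-1)^{|M|}$ if $y\cup z=M$, and $0$ otherwise. The last statement follows from Lemma \ref{zero}. \hfill$\Box$

We now determine the power of $2$ in $Q$. The next lemma is due to Ulyanov \cite[Section 5]{U}. We recall his proof.

\begin{lemma}\label{ul}
Let $W_i$, $i\in I$, be finitely many $2$-dimensional $\mathbb Z_2$-spaces. For $i\ne j$, let $\beta_{ij}:W_i\times W_j\to\mathbb Z_2$ be bilinear with $\beta_{ij}(a,b)=\beta_{ji}(b,a)$. Then the system
\[
\sum_{j\ne i}\beta_{ij}(z_i,z_j)=0\qquad(i\in I)
\]
has an odd number of solutions in which every $z_i\in W_i$ is nonzero.
\end{lemma}

Proof. For $S\subseteq I$, let $n(S)$ count the solutions with $z_i=0$ outside $S$. Only the equations with $i\in S$ matter, and they sum to zero. If $S\neq\emptyset$, we are left with $|S|-1$ equations of degree at most $2$ in $2|S|$ variables. So $n(S)$ is even by the Chevalley--Warning theorem. Since $n(\emptyset)=1$, inclusion and exclusion gives the claim. \hfill$\Box$

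A graph is called \emph{even} if all its degrees are even.

\begin{theorem}\label{blocks}
Let $H$ have exactly $q$ blocks which are not even, say $B_1,\dots,B_q$. Then each $\Phi(B_i)$ with $i\le q$ is divisible by $6$, and
\[
Q\equiv 2^q\prod_{i=1}^q\frac{\Phi(B_i)}{6}\pmod{2^{q+1}} .
\]
\end{theorem}

Proof. Let $B_1,\dots,B_r$ be all the blocks of $H$. Then $Z(M)$ is the direct sum of the spaces $Z(B_i)$. Write $y=\sum y_i$ and $z=\sum z_i$ accordingly. The pair $(y,z)$ covers $H$ if and only if $(y_i,z_i)$ covers $B_i$ for every $i$.

For a covering pair, let $W_i$ be the span of $y_i$ and $z_i$. There are two possibilities.

\emph{Case 1.} $\dim W_i=1$. Then $B_i$ is even and $W_i=\{\emptyset,B_i\}$. This space arises from the three pairs $(B_i,\emptyset)$, $(\emptyset,B_i)$ and $(B_i,B_i)$.

\emph{Case 2.} $\dim W_i=2$. Then $W_i$ arises from its six ordered bases, all of which are covering pairs of $B_i$.

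For $i\le q$ only Case 2 occurs, so there are exactly $\Phi(B_i)/6$ possible spaces $W_i$.

Fix $W=(W_1,\dots,W_r)$, and let $Q_W$ be the part of $Q$ contributed by the pairs which give $W$. Let $I$ be the set of indices in Case 2. We claim that
\begin{equation}\label{orbit}
Q_W\equiv 2^{|I|}\pmod{2^{|I|+1}} .
\end{equation}
Choose a nonzero $z_i\in W_i$ for each $i\in I$, and one of the three pairs $(y_i,z_i)$ for each $i\notin I$. This determines $z$. For $i\in I$ there remain two values of $y_i$, and they differ by $z_i$. Since $y\cdot z$ is linear in $y$, summing over these values gives
\[
\pm\prod_{i\in I}\bigl(1+(-1)^{z_i\cdot z}\bigr).
\]
This is $\pm2^{|I|}$ if $z_i\cdot z=0$ for all $i\in I$, and $0$ otherwise. So \eqref{orbit} says that the number of choices with $z_i\cdot z=0$ for all $i\in I$ is odd.

This condition does not involve $y$. For $i\notin I$, the pairs $(\emptyset,B_i)$ and $(B_i,B_i)$ have the same $z_i$ and therefore cancel modulo $2$. Thus we need only count the choices with $z_i=\emptyset$ for all $i\notin I$. By (a), the condition now reads
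\[
\sum_{j\in I,\ j\ne i}z_i\cdot z_j=0\qquad(i\in I).
\]
By Lemma \ref{ul} it has an odd number of solutions. This proves \eqref{orbit}.

We always have $I\supseteq\{1,\dots,q\}$. If $|I|>q$, then $2^{q+1}$ divides $Q_W$. The number of $W$ with $|I|=q$ is $\prod_{i\le q}\Phi(B_i)/6$. Summing \eqref{orbit} over all $W$ completes the proof. \hfill$\Box$

\begin{definition}
An even subgraph $z$ of a graph $B$ is balanced if each component of $(V(B),z)$ contains an even number of vertices which have odd degree in $B$.
\end{definition}

\begin{lemma}\label{count}
For every graph $B$ we have $\Phi(B)=\sum 2^{\nu(z)}$, where the sum runs over the balanced even subgraphs $z$. If $B$ is even, then $\Phi(B)$ is odd. Otherwise $\Phi(B)\equiv 2N\pmod 4$, where $N$ is the number of circuits through all vertices of odd degree.
\end{lemma}

Proof. Fix an even subgraph $z$. Then $(y,z)$ is a covering pair if and only if $E(B)-y$ is a subset of $z$ whose odd-degree vertices are exactly those of $B$. Such a subset exists if and only if $z$ is balanced. In that case these subsets form a coset of $Z(z)$, so their number is $2^{\nu(z)}$.

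Now $\nu(z)=0$ only for $z=\emptyset$, which is balanced exactly when $B$ is even. Moreover, $\nu(z)=1$ exactly when $z$ is a circuit. A circuit is balanced if and only if it contains all vertices of odd degree. \hfill$\Box$

Proof of Theorem \ref{main}. By Lemma \ref{count}, the two forms of the hypothesis are equivalent, and they say that $\Phi(B)/6$ is odd for every block $B$ which is not even. By Theorem \ref{blocks}, $Q\equiv2^q\pmod{2^{q+1}}$. Hence $Q\neq0$, and Proposition \ref{Q} applies. \hfill$\Box$

The same method reaches some graphs in which no circuit passes through all vertices of odd degree.

\begin{theorem}
Suppose that every balanced even subgraph of $G/D$ has at least $t$ components containing an edge. If $\Phi(G/D)$ is not divisible by $2^{t+1}$, then $D$ is contained in a CDC.
\end{theorem}

Proof. We have $\Phi(H)-Q=2\sum_z|Y_z|$, where $Y_z$ is the set of all $y$ such that $(y,z)$ is a covering pair and $y\cdot z=1$. If $Y_z\ne\emptyset$, then $z$ is balanced. Let $w$ be a component of $z$ which contains an edge. By (a) and (b), $w\cdot z=0$, so $Y_z$ is invariant under adding $w$. There are at least $t$ such components, and they are linearly independent. Hence $2^t$ divides $|Y_z|$. It follows that $Q\equiv\Phi(H)\not\equiv0\pmod{2^{t+1}}$. \hfill$\Box$

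For Corollary \ref{tree} we need examples. They come from the familiar dot product with the Petersen graph.

\begin{proposition}\label{insert}
Let $D$ be a $2$-factor of $G$ which lies in no CDC, and let $a$, $b$ be edges of two different circuits of $D$. Subdivide $a$ by $u_1,\dots,u_4$ and $b$ by $v_1,\dots,v_4$, in this order. Add the spokes $u_1v_2$, $u_2v_4$, $u_3v_1$ and $u_4v_3$. Then the subdivided $2$-factor lies in no CDC of the new graph.
\end{proposition}

Proof. We first recall why a $2$-factor of the Petersen graph lies in no CDC. Each further member would alternate between spokes and edges of the two $5$-circuits. Its length would be divisible by $4$, and hence equal to $8$. So it would contain four spokes. But the five spokes must be covered ten times in total.

Now suppose that the subdivided $2$-factor has a good coloring. Let $\alpha,\alpha'$ be the colors of the first and the last edge on the path replacing $a$. Define $\beta,\beta'$ likewise for $b$. Each color is seen equally often at the vertices $u_i$ and at the vertices $v_i$. Hence each color occurs an even number of times among $\alpha,\alpha',\beta,\beta'$.

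If $\alpha\ne\alpha'$, then $\{\alpha,\alpha'\}=\{\beta,\beta'\}$. Take the two paths with the four new spokes, identify the two ends of each path, and join the two resulting vertices. This gives the Petersen graph with a good coloring of a $2$-factor, which contradicts Lemma \ref{good}. So $\alpha=\alpha'$ and $\beta=\beta'$. Coloring $a$ with $\alpha$ and $b$ with $\beta$ then gives a good coloring of $D$ in $G$, again a contradiction. \hfill$\Box$

Proof of Corollary \ref{tree}. Each block of $H$ is a loop or consists of $j\ge1$ parallel edges. A loop is even, and so is a block with $j$ even. If $j$ is odd, then $\binom j2$ circuits pass through both vertices, and this number is odd exactly when $j\equiv3\pmod4$. So $(2)$ implies $(1)$ by Theorem \ref{main}.

Conversely, let two vertices be joined by $4n+1$ edges. Delete $4n$ of these edges, and replace each vertex of degree $d$ by a circuit of length $d$. The resulting cubic graph has a bridge, so it has no CDC. Applying Proposition \ref{insert} $n$ times, we obtain a pair $G,D$ with $G/D\cong H$ for which $(1)$ fails. \hfill$\Box$

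Proof of Corollary \ref{perm}. Here $H$ consists of $m$ parallel edges, so $m\equiv1\pmod4$ by Corollary \ref{tree}. By Lemmas \ref{zero} and \ref{subsets},
\[
\sum_{A\subseteq M}(-1)^{|A|}4^{\nu(A)-g(A)}=0 .
\]
Orient both circuits by increasing indices. For $A\neq\emptyset$ we have $\nu(A)=|A|-1$ and $g(A)\le\nu(A)/2$. So the terms with $|A|\ge4$ are divisible by $16$. A set of three spokes has genus $1$ if its cyclic order is the same on both circuits, and genus $0$ otherwise. Let $\tau$ count the triples of genus $1$. Then
\[
1-m+4\binom m2-4\tau\equiv0\pmod{16}.
\]
Since $\binom m2$ is even, $\tau\equiv(m-1)/4\pmod2$.

The cyclic order of a triple is reversed exactly when the triple contains an odd number of inversions of $\pi$. Each inversion lies in $m-2$ triples, and $m-2$ is odd. So $\binom m3-\tau$ has the parity of the number of inversions. As $\binom m3$ is even, $\operatorname{sgn}\pi=(-1)^\tau$. \hfill$\Box$

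Finally, let $X$ be an even graph of minimum degree at least $4$. A \emph{transition system} $T$ partitions the half-edges at each vertex into pairs, called \emph{transitions}. Following the transitions splits $X$ into closed trails. A decomposition of $X$ into circuits is \emph{compatible} with $T$ if no circuit contains a transition.

\begin{definition}
Divide the transitions at each vertex of $X$ into groups of two or three. The associated trail graph has a vertex for each closed trail of $T$. Each group of two gives an edge between the trails of its transitions. Each group of three gives a new vertex, joined by one edge to the trail of each of its transitions.
\end{definition}

\begin{corollary}\label{euler}
If the groups can be chosen so that no block $B$ of the trail graph has $\Phi(B)\equiv0\pmod4$, then $X$ has a circuit decomposition compatible with $T$.
\end{corollary}

Proof. Turn the closed trails into disjoint circuits with one vertex for each transition, and call their union $D$. Join the vertices of each group of two by an edge. Join the vertices of each group of three to a new vertex. The resulting graph $G$ is cubic, and $G/D$ is the trail graph. By Theorem \ref{main}, some CDC of $G$ contains $D$.

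Color each edge of $E(X)=E(D)$ by the other member of this CDC which contains it. As in Lemma \ref{good}, the two half-edges of a transition get different colors. Each such member passes through none or two of the vertices of a group, and it uses exactly one edge of $D$ at each of them. Hence every color class is an even subgraph of $X$. Decomposing the classes into circuits gives a compatible decomposition. \hfill$\Box$

If $T$ comes from one Euler tour, then every block of the trail graph is a loop or a triple edge, with $\Phi=3$ or $\Phi=6$. Corollary \ref{euler} then reduces to Sabidussi's conjecture, proved in \cite{U}.

\end{document}
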